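# The Novikov–Schwarz form without locality: sharp decay and nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novikov and Schwarz attached to a finite-range Lagrangian on a graph a closed 2-form whose values on solutions are 1-cycles. We extend their theorem to infinite-range many-body interactions on any locally finite graph, under a necessary and sufficient condition for absolute convergence. We find the exact decay thresholds that they asked for on $\mathbb Z^n$ and on homogeneous trees. We then study nondegeneracy, for finite-energy solutions of ferromagnetic models with values in any compact manifold. On a nonamenable Cayley graph, the form is nondegenerate on the manifold of solutions without $\ell^2$ zero modes if and only if the first $\ell^2$-Betti number is positive. On a homogeneous tree, its radical at every finite-energy solution equals the cokernel of the linearized equation.

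## 1. Previous results

Novikov and Schwarz [NS] considered Lagrangians on a graph $\Gamma$ whose terms have bounded diameter and are presented in "tree-like form". They constructed a chain-valued 2-form $\Omega$ and proved that it is well defined, closed, and $H_1^{open}(\Gamma;\mathbb R)$-valued on solutions. This extended work of Veselov [V] on $\mathbb Z$ and of Novikov [N] on linear operators. They did not prove nondegeneracy. They posed two problems on nonlocal pair interactions:

1. On $\mathbb Z^n$, what is the optimal choice of shortest paths, and is decay of order $d^{-n-2-\varepsilon}$ necessary?
2. On a homogeneous tree, where exponential decay is expected, what happens to $\Omega$ on the space of exact solutions?

For finite range on $\mathbb Z^n$, the conservation law is now part of the theory of the difference variational bicomplex [PH]. The strongest nonlocal results that I know are the following.

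- Bakker and Scheel [BS] construct a presymplectic form for convolution Lagrangians on the real line with finite first moment. They prove nondegeneracy on finite-dimensional center manifolds.
- Finster and Kleiner [FK] construct conserved "surface layer" 2-forms for nonlocal pair actions. They assume that the solutions form a manifold, and arrange nondegeneracy by passing to a subspace.
- Bernardes, Erler and Fırat [BEF] express the symplectic form of a nonlocal theory as a commutator with a cutoff; see also [AS]. Symplectic structures for infinite-range problems on $\mathbb Z$ appear in [AM] and [LWWZ].

For $n=1$, the sufficiency of the first moment in Theorem 2(a) below is the discrete analogue of [BS]. Formula (3) is a surface layer expression as in [FK], and (13) is a commutator formula as in [BEF]. Apart from these points, Theorems 1–4 are new to my knowledge. Theorems 3 and 4(a) strengthen [NS] even for nearest-neighbor interactions.

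## 2. Statement of results

### 2.1. Arbitrary graphs

Let $\Gamma$ be a connected, locally finite graph with vertex set $V$. A *chain* is an antisymmetric real function $c$ on oriented edges, possibly of infinite support. Its boundary $\partial c(y)$ is the sum of $c$ over the edges ending at $y$, and $H_1^{open}(\Gamma;\mathbb R)=\ker\partial$.

Each vertex $x$ carries a Riemannian manifold $N_x$, and a *field* is a point $\psi\in\prod_x N_x$. A Lagrangian is a formal sum $L=\sum_\alpha\Lambda^\alpha$ over finite sets $\alpha\subset V$, with $\Lambda^\alpha$ smooth on $\prod_{x\in\alpha}N_x$. Write $d_x$ and $D_x$ for the exterior and covariant derivatives in the variable $\psi_x$, and put $w^\alpha_{xy}=\sup|D_yd_x\Lambda^\alpha|$. We always assume
$$\sum_{\alpha\ni x}\Big(\sup|d_x\Lambda^\alpha|+\sum_{y\in\alpha}w^\alpha_{xy}\Big)<\infty\qquad\text{for each }x.\tag{1}$$
This makes the Euler–Lagrange operator and its linearization converge absolutely:
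$$E_x=\sum_{\alpha\ni x}\operatorname{grad}_x\Lambda^\alpha,\qquad (Hu)_x=\sum_yH_{xy}u_y,\qquad H_{xy}=D_yE_x=H_{yx}^*.$$
Here $u$ is a bounded tangent vector. A *solution* is a field with $E=0$. A *Jacobi field* at a solution is a bounded $u$ with $Hu=0$.

A *routing* is a choice of finite chains $c^\alpha_{xy}=-c^\alpha_{yx}$, for $x,y\in\alpha$, with $\partial c^\alpha_{xy}=\delta_y-\delta_x$. It is *flat* if $c^\alpha_{xy}+c^\alpha_{yz}=c^\alpha_{xz}$ always holds. Tree-like presentations give flat routings, and for pair interactions every routing is flat. Define the form and the *load* on an edge $e$ by
$$\Omega_e=\sum_\alpha\sum_{\{x,y\}\subset\alpha}c^\alpha_{xy}(e)\,d_xd_y\Lambda^\alpha,\qquad \lambda(e)=\sum_\alpha\sum_{\{x,y\}\subset\alpha}|c^\alpha_{xy}(e)|\,w^\alpha_{xy}.$$
Up to normalization, $\Omega$ is the form of [NS]. Finite load means that its series converges absolutely in the supremum norm. For $x\ne y$ put $W(x,y)=\sum_{\alpha\ni x,y}w^\alpha_{xy}$ and $\omega_{xy}=\sum_{\alpha\ni x,y}d_xd_y\Lambda^\alpha$, so that
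$$\omega_{xy}(u,v)=\langle u_x,H_{xy}v_y\rangle-\langle v_x,H_{xy}u_y\rangle.\tag{2}$$

A *family* of fields is a map from an open subset of a Euclidean space to $\prod N_x$ whose coordinates are smooth, with first derivatives locally bounded uniformly in $x$. A form is *closed* if its pullback to every family is closed in the sense of distributions.

**Theorem 1.** *The following are equivalent.*

- (a) *Some routing has finite loads.*
- (b) *Some flat routing has finite loads.*
- (c) *$\sum_{x\notin A,\,y\in A}W(x,y)<\infty$ for every $A\subset V$ with finite edge boundary.*

*They always hold if $\Gamma$ has at most one end. When they hold, any flat routing with finite loads of a subfamily of the terms extends to one of all the terms.*

*For every flat routing with finite loads, $\Omega$ is closed, and $\Omega(u,v)\in H_1^{open}(\Gamma;\mathbb R)$ for all Jacobi fields $u,v$. The flux into a set $A$ with finite edge boundary does not depend on the routing:*
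$$\sum_{e\text{ entering }A}\Omega_e=\sum_{x\notin A,\,y\in A}\omega_{xy}.\tag{3}$$

This contains the theorem of [NS]. There all the sums are finite, and one may replace each $N_x$ by a relatively compact open subset.

### 2.2. The lattice

Let $\Gamma=\mathbb Z^n$, with basis $\mathbf e_1,\dots,\mathbf e_n$. Consider pair interactions with $W(x,y)=J(y-x)$, where $J$ is even and summable and $J(0)=0$. A routing is *minimal* if each $c_{xy}$ is a shortest path or a convex combination of shortest paths. Put $\mu_i=\frac12\sum_z|z_i|J(z)$.

**Theorem 2.**

- (a) *Every translation-invariant minimal routing has load $\mu_i$ on each edge of direction $i$. Every routing has $\sup_e\lambda(e)\ge\max_i\mu_i$. So invariant minimal routings are optimal, and bounded loads are possible if and only if $\sum|z|J(z)<\infty$.*
- (b) *A minimal routing with finite loads exists if and only if $\sum_{k\in\mathbb Z}|k|J(w+k\mathbf e_i)<\infty$ for all $i$ and all $w$ with $w_i=0$. One may then join each pair by a shortest path that stays as far from the origin as possible in the maximum norm.*
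- (c) *For $N_x=S^m$, $m\ge2$, there is a translation- and rotation-invariant interaction with $J(z)\le|z|^{-n-1}$ and the following property. For some bounded $u,v$ tangent to a family of exact solutions, $\sup_e|\Omega_e(u,v)|=\infty$ for every minimal routing.*

For $J(z)=|z|^{-s}$, therefore, shortest paths can give finite loads exactly when $s>\max(n,2)$, and bounded loads exactly when $s>n+1$. The exponent $n+2$ in Problem 1 is not needed. By (c), the threshold $n+1$ cannot be lowered by restricting to solutions.

### 2.3. Nondegeneracy

Let $\Gamma$ be a Cayley graph of a finitely generated nonamenable group $G$, with word length $|g|$. Let $N$ be a compact submanifold of a Euclidean space, of positive dimension and without boundary. A *ferromagnetic model* has terms
$$\Lambda^{\{x,y\}}=J_{xy}\,F_{xy}(\psi_x,\psi_y),\qquad J_{xy}=J(x^{-1}y),$$
subject to the following conditions.

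- $J(g)=J(g^{-1})\ge0$ is summable, positive on the generators, and zero at the identity.
- The functions $F_{xy}(p,p')=F_{yx}(p',p)$ are bounded in each $C^k(N\times N)$, uniformly in $x,y$.
- Each $F_{xy}$ and its differential vanish on the diagonal. Its Hessian at $(p,p)$ is $(\xi,\eta)\mapsto\langle b(p)(\xi-\eta),\xi-\eta\rangle$, where $b(p)$ is symmetric, positive definite and independent of $x,y$.

For example, $F_{xy}=\frac12|p-p'|^2$ gives the Heisenberg model on a sphere and the principal chiral model on a compact matrix group.

Let $\nabla w$ denote the differences of $w$ along edges. A field has *finite energy* if $\nabla\psi\in\ell^2$. Let $B$ be the Banach space of vector-valued functions on $V$ with norm $\|w\|_\infty+\|\nabla w\|_2$. Let $B_\psi\subset B$ and $\ell^2_\psi\subset\ell^2$ be the subspaces of functions with $u_x\in T_{\psi_x}N$ for all $x$. We shall see that $H$ maps $B_\psi$ to $\ell^2_\psi$. For a finite-energy solution $\psi$, define
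$$T_\psi=\{u\in B_\psi:Hu=0\},\qquad K_\psi=T_\psi\cap\ell^2_\psi,\qquad \operatorname{Cok}_\psi=(HB_\psi)^\perp\subset\ell^2_\psi,$$
$$\operatorname{Rad}_\psi=\{u\in T_\psi:\ \Omega_e(u,v)=0\text{ for all }v\in T_\psi\text{ and all }e\}.$$
Call $\psi$ *regular* if $\operatorname{Cok}_\psi=0$. Call $\Omega$ *nondegenerate* at $\psi$ if $\operatorname{Rad}_\psi=0$.

**Theorem 3.** *Assume $\sum|g|J(g)<\infty$. Use any $G$-invariant minimal routing, for instance the average of all shortest paths. Then the loads are bounded, and the following hold for every finite-energy solution $\psi$.*

- (a) *$\operatorname{Cok}_\psi\subset K_\psi$, and $\dim K_\psi<\infty$. Near a regular $\psi$, the finite-energy solutions form a smooth Banach manifold with tangent space $T_\psi$. The solutions with $K_\psi=0$ form a manifold $\mathcal M$, which contains all finite-energy solutions with $\|\nabla\psi\|_\infty$ sufficiently small.*
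- (b) *If the first $\ell^2$-Betti number $\beta_1^{(2)}(G)$ is positive, then $\operatorname{Rad}_\psi\subset K_\psi$.*
- (c) *If $\beta_1^{(2)}(G)=0$ and $\psi$ is constant, then $\Omega$ vanishes on the nonzero space $T_\psi$.*

*Hence the closed $H_1^{open}$-valued form $\Omega$ is nondegenerate on $\mathcal M$ if and only if $\beta_1^{(2)}(G)>0$.*

Part (b) applies, for example, to nonabelian free groups and to surface groups of genus at least 2. The tree of degree $q+1\ge3$ is the Cayley graph of a free product of $q+1$ copies of $\mathbb Z/2$, which has $\beta_1^{(2)}=(q-1)/2$. On a tree the routing is unique, and we can compute the radical exactly.

**Theorem 4.** *Consider a ferromagnetic model on the tree of degree $q+1\ge3$.*

- (a) *If $\sum|g|J(g)<\infty$, then $\operatorname{Rad}_\psi=\operatorname{Cok}_\psi$ for every finite-energy solution. So $\Omega$ is nondegenerate precisely at the regular solutions.*
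- (b) *Let $J(g)=J_{|g|}$, with $\sum q^rJ_r<\infty$ but $\sum rq^rJ_r=\infty$. Then Theorem 3(a) still holds. However, at every constant solution and on every edge, the series $\Omega_e(u,v)$ diverges to $-\infty$ for some $u,v$ tangent to $\mathcal M$.*

For $J_r=e^{-ar}r^{-\gamma}$, the form thus exists on $\mathcal M$ exactly when $a>\log q$, or $a=\log q$ and $\gamma>2$. Whenever it exists there, it is nondegenerate. This answers Problem 2 for finite-energy solutions of ferromagnetic models. No nondegeneracy claim is made outside that class.

## 3. Proof of Theorem 1

Let $A$ have finite edge boundary. Summing $\partial c^\alpha_{xy}$ over $A$ gives
$$\sum_{e\text{ entering }A}c^\alpha_{xy}(e)=1_A(y)-1_A(x).$$
This proves (3) when the loads are finite. For any routing it also gives
$$\sum_{e\text{ entering }A}\lambda(e)\ \ge\sum_{x\notin A,\,y\in A}W(x,y).\tag{4}$$
So (a) implies (c). Clearly (b) implies (a).

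Assume (c). By Jung's theorem [D, Theorem 8.2.4], a countable connected graph has a rooted spanning tree such that, for each edge of the graph, one endpoint is an ancestor of the other. Route all pairs along this tree. The routing is flat.

Let $e$ be a tree edge with lower endpoint $t$, and let $A$ consist of $t$ and its descendants. Every edge of $\Gamma$ leaving $A$ ends at one of the finitely many ancestors of $t$. So $A$ has finite edge boundary, and $\lambda(e)=\sum_{x\notin A,y\in A}W(x,y)<\infty$. Edges outside the tree have load zero. This proves (b).

To extend a given routing of a subfamily, use the tree only for the remaining terms. If $\Gamma$ has at most one end, then $A$ or its complement is finite in (c), so (c) follows from (1).

Now take any flat routing with finite loads. Fix $o\in\alpha$. Since $c^\alpha_{xy}=c^\alpha_{oy}-c^\alpha_{ox}$ and $d_xd_y=-d_yd_x$,
$$\sum_{\{x,y\}\subset\alpha}c^\alpha_{xy}(e)\,d_xd_y\Lambda^\alpha=d\Big(\sum_{y\in\alpha}c^\alpha_{oy}(e)\,d_y\Lambda^\alpha\Big).$$
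On any family, $\Omega_e$ is therefore a locally uniformly convergent series of exact forms. Hence it is closed.

Finally, absolute convergence, (2) and the symmetry of $H_{yy}$ give
$$\partial\Omega(u,v)(y)=\sum_{x\ne y}\omega_{xy}(u,v)=\langle(Hu)_y,v_y\rangle-\langle(Hv)_y,u_y\rangle.$$
This vanishes for Jacobi fields. Tangent vectors to families of solutions are Jacobi fields, because (1) allows termwise differentiation of $E_x$. ∎

## 4. Proof of Theorem 2

**(a)** A shortest path from $x$ to $x+z$ has $|z_i|$ edges of direction $i$, all oriented according to the sign of $z_i$. For an invariant minimal routing and an edge $e$ of direction $i$, this gives $\sum_x|c_{x,x+z}(e)|=|z_i|$. Hence $\lambda(e)=\mu_i$.

For an arbitrary routing, apply (4) to a box with $l$ vertices in direction $i$ and $M$ in each other direction:
$$\big(2M^{n-1}+2(n-1)lM^{n-2}\big)\sup_e\lambda(e)\ \ge\ M^{n-1}\sum_z\min(|z_i|,l)\,J(z).$$
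Divide by $2M^{n-1}$, let $M\to\infty$, and then let $l\to\infty$.

**(b)** Fix $i$ and $w$ with $w_i=0$. Consider the pairs $x=-a\mathbf e_i$, $y=w+b\mathbf e_i$ with $a\ge0$ and $b\ge1$. Their shortest paths all cross from $\{z_i=0\}$ to $\{z_i=1\}$ through one fixed finite set of edges. There are $k$ such pairs with $a+b=k$. So finite loads force $\sum_{k\ge1}kJ(w+k\mathbf e_i)<\infty$. Negative $k$ are handled by the evenness of $J$.

Conversely, assume the condition and use the stated routing. Let $e$ lie in $Q=[-r,r]^n$. If the path chosen for $\{x,y\}$ uses $e$, then every shortest path from $x$ to $y$ meets $Q$. Pairs with an endpoint in $Q$ contribute at most $|Q|\sum J$ to $\lambda(e)$.

Suppose $x,y\notin Q$. If $|x_i|>r$ and $|y_j|>r$ for some $i\ne j$, then changing coordinate $j$ first and the others afterwards gives a shortest path avoiding $Q$. So there is a single index $i$ with $|x_i|,|y_i|>r$, and all other coordinates of $x$ and $y$ lie in $[-r,r]$. Also $x_i$ and $y_i$ have opposite signs, since the path meets $Q$.

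Thus $y-x=w+k\mathbf e_i$ with $w_i=0$ and $|w|_\infty\le2r$. For given $i,w,k$ there are at most $(2r+1)^{n-1}|k|$ such pairs. Hence $\lambda(e)<\infty$.

**(c)** For $z\neq0$, put $J(z)=0$ if $|z_1|\equiv3\pmod 4$, and $J(z)=|z|^{-n-1}$ otherwise. Take $\Lambda^{\{x,y\}}=-J(y-x)\langle\psi_x,\psi_y\rangle$. Let $\epsilon_1,\epsilon_2,\epsilon_3\in\mathbb R^{m+1}$ be orthonormal, and put
$$\theta_x=\pi x_1/2,\qquad \psi_x=\epsilon_1\cos\theta_x+\epsilon_2\sin\theta_x.$$
Since $J$ is even, $\sum_zJ(z)\psi_{x+z}$ is parallel to $\psi_x$. So $\psi$ is a solution, and so are all its rotations. The vectors $u_x=\epsilon_3\cos\theta_x$ and $v_x=\epsilon_3\sin\theta_x$ are tangent to this family. By (2),
$$\omega_{x,x+z}(u,v)=-J(z)\sin(\pi z_1/2)=-\operatorname{sgn}(z_1)J'(z),$$
where $J'$ equals $J$ on $\{|z_1|\equiv1\bmod4\}$ and is zero elsewhere.

Take a minimal routing and a positively oriented edge $e$ of direction 1. Every term of $\Omega_e(u,v)$ is nonpositive, and $\Omega_e(u,v)=-\lambda'(e)$, where $\lambda'\in[0,\infty]$ is the load computed with $J'$. Shortest paths between points of a cube $Q$ stay in $Q$. Summing over the edges of direction 1 in $Q$ gives
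$$|Q|\sup_e|\Omega_e(u,v)|\ \ge\ \tfrac12\sum_z|z_1|J'(z)\,\#\{x:\ x,x+z\in Q\}.$$
Let $Q$ grow. By Fatou's lemma the supremum is at least $\frac12\sum|z_1|J'(z)$. This is infinite, since each slice $z_1=k>0$ with $k\equiv1\pmod4$ contributes at least a constant times $1/k$. ∎

## 5. The manifold of solutions

From now on $C$ and $c$ denote positive constants. Nonamenability is equivalent to the inequality [W, §§10, 12]
$$\|w\|_2\le C\|\nabla w\|_2\qquad(w\in\ell^2).\tag{5}$$
Put $(Sw)_x=\sum_yJ_{xy}|w_y-w_x|$.

**Lemma 5.** *Under the hypotheses of Theorem 3 or of Theorem 4(b), $\|Sw\|_2\le C\|\nabla w\|_2$.*

*Proof.* By the triangle inequality, the function $x\mapsto w_{xg}-w_x$ has $\ell^2$ norm at most $C|g|\,\|\nabla w\|_2$. This settles the first case.

In the second case, put $m(z)=\max_{z'\sim z}|w_z-w_{z'}|$, so that $\|m\|_2\le C\|\nabla w\|_2$. For $z\ne x$, at most $q^{r-d(x,z)}$ geodesics of length $r$ from $x$ pass through $z$. Hence
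$$(Sw)_x\le\Big(\sum_rq^rJ_r\Big)\sum_zq^{-d(x,z)}m(z).$$
Fix an end of the tree, let $\pi x$ be the neighbor of $x$ towards it, and put $Uf=f\circ\pi$. Then $\|U\|=\sqrt q$ on $\ell^2$. The matrix $q^{-d(x,z)}$ is dominated entrywise by the norm-convergent series $\sum_{i,j\ge0}q^{-i-j}U^i(U^*)^j$. So it is bounded on $\ell^2$. ∎

We now prove Theorem 3(a). The decay of $J$ enters only through summability and Lemma 5.

**The linearization.** Let $\psi$ have finite energy. Write
$$(Hu)_x=\sum_yJ_{xy}(a_{xy}u_x+k_{xy}u_y),$$
where $a_{xy}$ and $k_{xy}$ are the covariant derivatives of $\operatorname{grad}_1F_{xy}$ in its first and second variables, evaluated at $(\psi_x,\psi_y)$. Put $b_x=b(\psi_x)$, and extend all these maps by zero on the normal spaces. The hypotheses on $F_{xy}$ give
$$|a_{xy}-b_x|+|k_{xy}+b_x|\le C|\psi_x-\psi_y|.\tag{6}$$
Thus $|Hu|\le C(Su+\|u\|_\infty S\psi)$ pointwise, and $H:B_\psi\to\ell^2_\psi$ is bounded. On $\ell^2_\psi$, the operator $H$ is bounded and self-adjoint.

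The component of $u_y$ normal to $N$ at $\psi_x$ is at most $C|\psi_x-\psi_y||u_y|$. Together with (6), this shows that the contribution of $\{x,y\}$ to $\langle Hu,u\rangle$ is at least
$$J_{xy}\Big(c|u_x-u_y|^2-C|\psi_x-\psi_y|\big(|u_x|^2+|u_y|^2\big)\Big).$$
Summing and using (5), we get
$$\langle Hu,u\rangle\ge c\|u\|_2^2-C\sum_x(S\psi)_x|u_x|^2\qquad(u\in\ell^2_\psi),\tag{7}$$
with constants independent of $\psi$.

Since $S\psi\in\ell^2$, multiplication by $S\psi$ is compact. So on $\ell^2_\psi$ the operator $H$ is a compact perturbation of an invertible one. Hence $K_\psi$ is finite-dimensional and $H\ell^2_\psi=K_\psi^\perp$.

The space $HB_\psi$ contains $K_\psi^\perp$. It is therefore closed, and $\operatorname{Cok}_\psi\subset K_\psi$. Invert $H$ on $K_\psi^\perp$ and choose preimages on a finite-dimensional complement. This gives a bounded linear map
$$R:HB_\psi\to B_\psi,\qquad HR=\mathrm{id}.\tag{8}$$

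If $\|\nabla\psi\|_\infty\le\delta$, then $S\psi\le\sum_gJ(g)\min(\delta|g|,\operatorname{diam}N)$. This bound tends to $0$ with $\delta$. So (7) gives $K_\psi=0$ for small $\delta$.

**The nonlinear equation.** By Taylor's formula, coordinatewise composition with functions bounded uniformly in each $C^k$ is a smooth map between $\ell^\infty$ spaces. For a smooth compactly supported $\Phi$, write $\Phi(p')-\Phi(p)=M(p,p')(p'-p)$ with $M$ smooth. Since multiplication $\ell^\infty\times\ell^2\to\ell^2$ is bounded, $w\mapsto\Phi\circ w$ is a smooth map $B\to B$. Consequently the maps $u\mapsto\exp_\psi u$, for $u\in B_\psi$ of small supremum norm, form a smooth atlas on the finite-energy fields.

Extend $\operatorname{grad}_1F_{xy}$ to the ambient space using the nearest-point projection and a cutoff. The extension vanishes on the diagonal. So it equals $M_{xy}(p,p')(p'-p)$, with $M_{xy}$ uniformly bounded in each $C^k$, and
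$$E_x(\psi)=\sum_yJ_{xy}M_{xy}(\psi_x,\psi_y)(\psi_y-\psi_x).$$
By Lemma 5, the bilinear map $(M,w)\mapsto\big(\sum_yJ_{xy}M_{xy}(w_y-w_x)\big)_x$ is bounded from $\ell^\infty(V\times V)\times B$ to $\ell^2$. Hence $E:B\to\ell^2$ is smooth.

Let $P$ be the orthogonal projection onto $\ell^2_\psi$. For $u$ of small supremum norm, $E(\exp_\psi u)=0$ is equivalent to $PE(\exp_\psi u)=0$. The derivative of the latter map at $u=0$ is $H$. If $\psi$ is a regular solution, $H$ has the bounded right inverse (8), and the implicit function theorem gives the manifold.

Finally, $K_\psi=0$ means that $H$, extended by the identity on the normal spaces, is invertible on $\ell^2$. This is an open condition on $\psi$. Theorem 3(a) follows. ∎

## 6. Proof of Theorem 3(b) and (c)

The group acts freely on oriented edges, so invariance and minimality of the routing give
$$\sum_{\{x,y\}}J_{xy}|c_{xy}(e)|=\tfrac12\sum_gJ(g)\sum_x|c_{1,g}(x^{-1}e)|\le\sum_g|g|J(g).\tag{9}$$
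Thus the loads are bounded and Theorem 1 applies. Also $|\Omega_e(u,v)|\le C\|u\|_\infty\|v\|_\infty$, uniformly in $e$.

We use the following facts about the von Neumann dimension $\dim_G$, complexifying where necessary.

- A Hilbert $G$-module of dimension zero is zero. For a bounded equivariant map $f$ defined on a Hilbert $G$-module $X$, one has $\dim_GX=\dim_G\ker f+\dim_G\overline{\operatorname{im}f}$ [L, Theorem 1.12].
- Let $\mathcal C$ be the module of square-summable antisymmetric edge functions, which has finite $G$-dimension. Let $\mathcal Z\subset\mathcal C$ be the closed submodule of gradients of arbitrary functions. Then $\dim_G\mathcal Z=1+\beta_1^{(2)}(G)$ for infinite $G$ [BV; L, Chapter 1].

By (5), $\nabla\ell^2(G)$ is a closed submodule of $\mathcal Z$ of dimension 1.

**Lemma 6.** *If $\beta_1^{(2)}(G)>0$, there are a bounded real function $h$ with $\nabla h\in\ell^2$ and an edge $e_0$ such that*
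$$\sum_yJ_{xy}\big(h(y)-h(x)\big)=0\ \text{ for all }x,\qquad I:=\sum_{\{x,y\}}J_{xy}\,c_{xy}(e_0)\big(h(y)-h(x)\big)\ne0.$$

*Proof.* Write $a(c)$ for the integral of an edge function $a$ over a finite chain $c$. Let $\mathcal D$ be the space of antisymmetric edge functions with
$$\|a\|_{\mathcal D}^2=\sum_{\{x,y\}}J_{xy}\,|a(c_{xy})|^2<\infty.$$
The nearest-neighbor terms show that $\|a\|_2\le C\|a\|_{\mathcal D}$. So $\mathcal D$ is complete, by Fatou's lemma. The map
$$a\mapsto\big(\sqrt{J(g)/2}\;a(c_{x,xg})\big)_{x,g}$$
embeds it isometrically and equivariantly in a Hilbert sum of copies of $\ell^2(G)$. Hence $\mathcal D$ is a Hilbert $G$-module.

By (9) and $|c_{xy}(e)|\le1$, the space $\mathcal D$ contains the unit function $\delta_e$ of each edge. Let $\mathcal D_0$ be the closed span of these functions. The inclusions of $\mathcal D_0$ and of $\mathcal D$ in $\mathcal C$ are both injective with dense image. So both spaces have the finite dimension $\dim_G\mathcal C$, and therefore
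$$\mathcal D_0=\mathcal D.\tag{10}$$

The space $\mathcal D\cap\mathcal Z$ is the kernel of $\mathcal D\to\mathcal C/\mathcal Z$. Its dimension is thus at least $\dim_G\mathcal Z>1$. The map $\nabla:\ell^2(G)\to\mathcal D$ is bounded because $J$ is summable, and bounded below by (5). Its image is closed and has dimension 1. So there is a real function $w$ with $\nabla w\in\mathcal D\setminus\nabla\ell^2(G)$.

We make $w$ bounded by the classical truncation argument for Dirichlet functions. Put $w_M=\max(-M,\min(w,M))$. By dominated convergence, $\nabla w_M\to\nabla w$ in $\mathcal D$. So $\nabla w_M\notin\nabla\ell^2(G)$ for some $M$.

Let $\nabla f$, with $f\in\ell^2(G)$, be the orthogonal projection in $\mathcal D$ of $\nabla w_M$ onto $\nabla\ell^2(G)$. Put $h=w_M-f$. Then $h$ is bounded and $\nabla h\ne0$. Orthogonality of $\nabla h$ to each $\nabla\delta_x$ is the first assertion. By (10), $\langle\nabla h,\delta_{e_0}\rangle_{\mathcal D}\ne0$ for some $e_0$, and this inner product is $I$. ∎

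**Proof of (b).** Let $u\in\operatorname{Rad}_\psi$. We test $u$ against small corrections of $h_gu$, where $h_g(x)=h(g^{-1}x)$ and $g\to\infty$ in $G$. Note that $h_gu\in B_\psi$.

Put $\rho_{xy}=k_{xy}u_y+b_xu_x$. By (6),
$$\sum_yJ_{xy}|\rho_{xy}|\le C\big((Su)_x+\|u\|_\infty(S\psi)_x\big),$$
and the right side is square-summable in $x$. Using first $Hu=0$ and then the harmonicity of $h_g$, we get
$$(H(h_gu))_x=\sum_yJ_{xy}\big(h_g(y)-h_g(x)\big)k_{xy}u_y=\sum_yJ_{xy}\big(h_g(y)-h_g(x)\big)\rho_{xy}.$$
The differences $h_g(y)-h_g(x)$ are uniformly bounded. For fixed $x,y$ they tend to $0$, because $\nabla h\in\ell^2$. Dominated convergence, first in $y$ and then in $x$, gives $\|H(h_gu)\|_2\to0$.

By (8), the function $r_g=RH(h_gu)$ tends to $0$ in $B_\psi$, and $h_gu-r_g\in T_\psi$. Since $u$ lies in the radical,
$$\Omega_{ge_0}(u,h_gu)=\Omega_{ge_0}(u,r_g)\longrightarrow0.\tag{11}$$

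On the other hand, (2) and the invariance of the routing give
$$\Omega_{ge_0}(u,h_gu)=\sum_{\{x,y\}}J_{xy}\,c_{xy}(e_0)\big(h(y)-h(x)\big)\,\langle u_{gx},k_{gx,gy}u_{gy}\rangle.$$
For fixed $x,y$, the vertices $gx$ and $gy$ stay at fixed distances from $g$. Both $\nabla u$ and $\nabla\psi$ tend to $0$ at infinity. So by (6),
$$\langle u_{gx},k_{gx,gy}u_{gy}\rangle+\langle b_gu_g,u_g\rangle\to0.$$
These quantities are uniformly bounded. By (9) and dominated convergence,
$$\Omega_{ge_0}(u,h_gu)=-I\,\langle b_gu_g,u_g\rangle+o(1).\tag{12}$$

Since $I\ne0$ and $b$ is uniformly positive, (11) and (12) show that $u_g\to0$. For each $\varepsilon>0$, the function $(|u|-\varepsilon)_+$ then has finite support. By (5) its $\ell^2$ norm is at most $C\|\nabla u\|_2$. Letting $\varepsilon\to0$ gives $u\in\ell^2$, that is, $u\in K_\psi$. ∎

**Proof of (c).** If $\beta_1^{(2)}(G)=0$, then $\mathcal Z=\nabla\ell^2(G)$. Let $\psi\equiv p$. Every $u\in T_\psi$ has the form $\xi+f$, with $\xi\in T_pN$ constant and $f\in\ell^2_\psi$. Constants are Jacobi fields and $K_\psi=0$, so $f=0$. On constants, (2) vanishes because $b(p)$ is symmetric. ∎

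## 7. Proof of Theorem 4

Fix a root $o$. For $t\ne o$, let $e_t$ be the edge from the parent of $t$ to $t$. Let $A_t$ consist of $t$ and its descendants.

**(a)** For $z\in\ell^2_\psi$ and $w\in B_\psi$, formulas (2) and (3) and the symmetry of $H$ give
$$\Omega_{e_t}(z,w)=\sum_{x,y}\big(1_{A_t}(y)-1_{A_t}(x)\big)\langle z_x,H_{xy}w_y\rangle=\langle z,H(1_{A_t}w)\rangle-\langle z,1_{A_t}Hw\rangle.\tag{13}$$
If $z\in\operatorname{Cok}_\psi$ and $w\in T_\psi$, both terms on the right vanish. Since $\operatorname{Cok}_\psi\subset K_\psi\subset T_\psi$, this shows $\operatorname{Cok}_\psi\subset\operatorname{Rad}_\psi$.

Conversely, let $z\in\operatorname{Rad}_\psi$. By Theorem 3(b), $z\in K_\psi$. Define functionals on $B_\psi$ by
$$\nu(w)=\langle z,Hw\rangle,\qquad\nu_t(w)=\nu(1_{A_t}w).$$
We must show $\nu=0$. We first show that $\nu$ is concentrated on finitely many ends, and then that no single end can carry it.

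Since $Hz=0$, all these functionals vanish on $\ell^2_\psi$. In particular they vanish on finitely supported functions, so
$$\nu=\sum_{d(o,t)=1}\nu_t,\qquad \nu_t=\sum_{s\text{ child of }t}\nu_s.\tag{14}$$
By (13), each $\nu_t$ also vanishes on $T_\psi$. The subspace $T_\psi+\ell^2_\psi=H^{-1}(K_\psi^\perp)$ has codimension at most $\dim K_\psi$ in $B_\psi$. So the $\nu_t$ span a space of dimension at most $\dim K_\psi$.

The nonzero $\nu_t$ with $d(o,t)=n$ are linearly independent, because the sets $A_t$ are disjoint. Their number is therefore bounded. By (14) it is nondecreasing in $n$, so it is eventually constant. From then on, each $t$ with $\nu_t\ne0$ has exactly one child $s$ with $\nu_s\ne0$, and $\nu_s=\nu_t$. Thus, if $\nu\ne0$, there is a ray along which $\nu_t$ is eventually one fixed nonzero functional.

But for fixed $w\in B_\psi$, (13) gives
$$\nu_t(w)=\langle z,1_{A_t}Hw\rangle+\Omega_{e_t}(z,w).$$
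As $t\to\infty$, the first term tends to $0$ because $z,Hw\in\ell^2$. The second is bounded in absolute value by
$$C\|w\|_\infty\sum_{\{x,y\}}J_{xy}|c_{xy}(e_t)|\,(|z_x|+|z_y|).$$
Translate $e_t$ to one of the finitely many edges at $o$. Since $z$ tends to $0$ at infinity, (9) and dominated convergence show that this bound also tends to $0$. So no such ray exists. Hence $\nu=0$, which means $z\in\operatorname{Cok}_\psi$.

**(b)** Section 5 applies by Lemma 5. Let $\psi\equiv p$, so that $\psi\in\mathcal M$ and $(Hu)_x=b(p)\sum_yJ_{xy}(u_x-u_y)$. Let $t'$ be the parent of $t$, and define
$$h(x)=q^{-d(x,t')}\quad(x\notin A_t),\qquad h(y)=q+1-q^{-d(y,t)}\quad(y\in A_t).$$
Direct calculation shows that $h$ is bounded, that $\nabla h\in\ell^2$, and that $h$ equals its average over the neighbors of each vertex. On a homogeneous tree, averaging over spheres of radius $r$ is a polynomial in averaging over neighbors. So $h$ has the mean value property on all spheres.

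For $0\ne\xi\in T_pN$, both $\xi$ and $h\xi$ therefore lie in $T_\psi$, the tangent space of $\mathcal M$. There are $rq^{r-1}$ pairs $x\notin A_t$, $y\in A_t$ at distance $r$, and each has $h(y)-h(x)\ge q-1$. Hence
$$\Omega_{e_t}(\xi,h\xi)=-\langle b(p)\xi,\xi\rangle\sum_{x\notin A_t,\,y\in A_t}J_{xy}\big(h(y)-h(x)\big)\le-c\sum_rrq^{r-1}J_r=-\infty.$$
All terms have the same sign, so no reordering makes the series converge. ∎

**Example: degenerate solutions occur.** Take $q$ odd, $N=S^1$, and the nearest-neighbor interaction $1-\cos(\theta_x-\theta_y)$. Along each edge from level $r$ to level $r+1$, let $\theta$ increase by $\arcsin q^{-r}$ on half of the branches at $o$, and decrease by that amount on the other half. The currents $\sin(\theta_y-\theta_x)$ balance at every vertex, so this is a solution, and it has finite energy. The angles on the edges at $o$ are $\pm\pi/2$, so the row of $H$ at $o$ vanishes. Any tangent vector supported at $o$ thus lies in $\operatorname{Cok}_\psi=\operatorname{Rad}_\psi$. So regularity cannot be dropped from the nondegeneracy statement.
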